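\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title{A stable Langevin model with inelastic walls:\\ well-posedness beyond the collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a particle which is accelerated by an $\alpha$-stable L\'evy noise and bounces on the boundary of a domain with restitution coefficient $c\in[0,1]$. The impacts may accumulate in finite time, and the motion had only been constructed up to that instant, on the half-line. We show that a global solution always exists, and that it is unique in law in every bounded $C^2$ domain of $\RR^d$ when $\alpha\geq1$. This threshold is sharp: for every $\alpha<1$ and $c>0$, we build a $C^2$ domain where uniqueness in law fails. On the half-line, uniqueness holds for every $\alpha$, also for asymmetric noises.
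\end{abstract}

\section{Introduction}

Throughout the paper, the noise $(L_t,\,t\geq0)$ is a strictly stable L\'evy process of index $\alpha\in(0,2)$, and $\Omega$ is a domain with inward unit normal $n$. Two settings are treated together:
\begin{itemize}
\item[(I)] $\Omega$ is a bounded $C^2$ domain of $\RR^d$ and $L$ is isotropic, $\EE[e^{i\xi\cdot L_1}]=e^{-|\xi|^\alpha}$;
\item[(II)] $\Omega=(0,\infty)$ and $L$ is a real process with jumps of both signs and positivity parameter $\rho=\PP(L_1\geq0)$.
\end{itemize}
Given $c\in[0,1]$, the equation of motion is
\begin{equation}\label{SDE}
\left\{
\begin{aligned}
&X_t=x+\int_0^tV_s\,ds\ \in\overline\Omega,\\
&V_t=v+L_t+\int_{(0,t]}n(X_s)\,dA_s,\qquad \int_0^\infty\ind_{\{X_s\in\Omega\}}\,dA_s=0,\\
&\triangle A_t=(1+c)\big((V_{t^-}+\triangle L_t)\cdot n(X_t)\big)^-\quad\text{whenever }X_t\in\partial\Omega .
\end{aligned}
\right.
\end{equation}
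A solution is a c\`adl\`ag triple $(X,V,A)$, with $A$ non-decreasing and $A_0=0$, adapted to some filtration in which $L$ is a L\'evy process. If $x\in\partial\Omega$, we require $v\cdot n(x)\geq0$. The process $A$ is the reaction of the wall. An impact keeps the tangential velocity and multiplies the normal velocity by $-c$. We allow $A$ to have a continuous part, so that sticking or sliding is not excluded beforehand.

The equation is solved flight by flight until the particle reaches the \emph{grazing set}, where it lies on the wall with zero normal velocity. This can happen in finite time through an accumulation of impacts, known as inelastic collapse. The question is whether \eqref{SDE} determines the motion afterwards. For a deterministic force it does not, even if the force is $C^\infty$: see Bressan \cite{Bre}, Schatzman \cite{Sch}, Ballard \cite{Bal}, and Taylor \cite{Tay} for grazing rays.

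Bertoin \cite{Ber07,Ber08} discovered that a Brownian noise restores uniqueness in law on the half-line when $c=0$, and Jacob \cite{Jac12,Jac13} extended this to $c>0$. Bossy and Jabir \cite{BJ} constructed the elastic Brownian motion in smooth domains. The corresponding kinetic equations are studied by Hwang, Jang and Vel\'azquez \cite{HJV}, and, for Maxwell and super-elastic walls, by Kim and Weidner \cite{KW2}. The stable model on the half-line is due to Jabir and Profeta \cite{JP}. Building on Profeta and Simon \cite{PS}, they found the value $c_{\rm crit}$ below which collapse occurs. Their process stops at the collapse, and they leave the multidimensional setting for future work. To our knowledge, nothing was known after the collapse for a stable noise, or in a curved domain.

Curvature acts on the normal velocity as a drift. For a stable noise, this drift cannot be removed by a change of probability. Over a short time $t$ it competes with fluctuations of size $t^{1/\alpha}$, and we show that this competition decides well-posedness.
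\begin{itemize}
\item[$a)$] In Section 2 we construct a global solution for all $\alpha$ and $c$ (Theorem \ref{thm:ex}).
\item[$b)$] Section 3 contains the main result (Theorem \ref{thm:un}): the solution is unique in law in setting (I) when $\alpha\geq1$, and in setting (II) for every $\alpha$. It spends no time on the wall, and the reaction is the sum of the impacts.
\item[$c)$] In Section 4 we show that uniqueness in law fails in some $C^2$ domain as soon as $\alpha<1$, $c>0$ and $d\geq2$ (Theorem \ref{thm:non}).
\end{itemize}
Hence, for $d\geq2$ and $0<c\leq1$, \emph{equation \eqref{SDE} is well posed in law in all bounded $C^2$ domains if and only if $\alpha\geq1$.} Pathwise uniqueness is not addressed here.

The proof of uniqueness compares two exponents. Any solution makes at most about $\ell^{-\lambda}$ visits within distance $\ell$ of the grazing set, for an explicit $\lambda$. We construct solutions of the backward equation which oscillate by $O(\ell^\kappa)$ there, with $\kappa>\lambda$. What happens during these visits is therefore invisible. The oscillation bound comes from a blow-up argument and a Liouville theorem, a scheme used for local kinetic equations by Ros-Oton and Weidner \cite{RW} and Kim and Weidner \cite{KW1,KW2}. In the Liouville theorem, the comparison of harmonic functions with mean exit times follows the boundary Harnack theory for jump processes, see Bogdan, Kumagai and Kwa\'snicki \cite{BKK}.

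Below, $C$ and $\theta$ denote large and small positive constants, which may change from line to line.

\section{Construction of a global solution}

\subsection{The motion near the wall}

Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is $C^2$ near $\partial\Omega$, where we put $n=\nabla\delta$ and
\[
y=\delta(x),\qquad u=v\cdot n(x),\qquad b(x,v)=D^2\delta(x)(v,v),\qquad r=\big(y^{\frac4{1+\alpha}}+u^4\big)^{1/4}.
\]
The boundary states split into $\Gamma_-$, $\Gamma_0$, $\Gamma_+$ according to the sign of $u$, and we set $\Gamma=\Gamma_-\cup\Gamma_0$. For $\eps\in[0,1]$, let $\Rr_\eps$ be the map on $\Gamma$ which replaces $u$ by $\max(c|u|,\eps)$ and keeps the position and the tangential velocity.

For $\eps>0$, the \emph{$\eps$-process} follows the free motion $(x+sv+\int_0^sL,\ v+L_s)$ and applies $\Rr_\eps$ whenever it meets $\Gamma$, time $0$ included. We write $A$ for the sum of the increments of $u$ produced by $\Rr_\eps$. Hitting times of the wall are predictable, so $L$ does not jump at them. By a \emph{$0$-process} we mean any solution of \eqref{SDE}. In all cases, while $X$ is near the wall,
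\begin{equation}\label{normal}
dy=u\,dt,\qquad du=d\Xi+dA,\qquad \Xi_t=N_t+\int_0^tb(X_s,V_s)\,ds,
\end{equation}
where $N=\int n(X)\cdot dL$. In setting (I), isotropy makes $N$ a standard symmetric stable process. In setting (II), $N=L$ and $b=0$.

\begin{lem}\label{lem:det}
Suppose that an $\eps$-process stays near the wall during $[s,t]$, and that $\osc_{[s,t]}\Xi\leq\eta$.
\begin{enumerate}
\item We have $\sup_{[s,t]}|u|+A_t-A_s\leq C(|u_s|+\eta+\eps)$.
\item Let $\eps>0$. If there is no impact in $(s,t]$, then $|u_t-u_s|\leq\eta$. Otherwise $u_s\leq\eta$ and $|u_t-cu_s^-|\leq C(\eta+\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
At any time, $u$ is within $\eta$ of its value at the last contact with the wall, or of $u_s$ if there has been none. Since $u\geq0$ at contact times, $u\geq-|u_s|-\eta$ throughout. At a contact time $u_{\cdot^-}\leq0$, so $|u_{\cdot^-}+\triangle\Xi|\leq|u_s|+2\eta$. As $c\leq1$, this bounds $u$ at contact times, hence everywhere. The bound on $A$ follows from \eqref{normal}.

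For Point 2, the first impact requires $u_s\leq\eta$, and its outgoing velocity is within $\eta+\eps$ of $cu_s^-$. If this velocity exceeds $\eta$, there is no further impact. Otherwise we apply Point 1 from that time on.
\end{proof}

\subsection{Existence}

\begin{thm}\label{thm:ex}
Let $\alpha\in(0,2)$ and $c\in[0,1]$, in either setting. For $\eps>0$, the $\eps$-process is defined for all times. Let $\eps_k\to0$ and $(x_k,v_k)\to(x,v)$, all these states lying outside $\Gamma_-$. Then the positions of the $\eps_k$-processes started from $(x_k,v_k)$ are tight in $C([0,\infty))$, and every limit point is the position of a solution of \eqref{SDE} started from $(x,v)$.
\end{thm}

\begin{proof}
Let $\tilde n\in C^1(\overline\Omega)$ extend the normal, with $|\tilde n|\leq1$, and put $\mathcal E=2+|v|^2-\eps\,v\cdot\tilde n(x)\geq1+|v|^2/2$. An impact changes $\mathcal E$ by $(u_+-u_-)(u_++u_--\eps)\leq0$. The free generator applied to $\log\mathcal E$ is bounded. A jump of $v$ of size $j$ changes $\log\mathcal E$ by at most $C\min(|j|,\log(2+|j|))$. Hence $\log\mathcal E(X_t,V_t)$ is bounded by $C(1+t)$ plus a martingale of variance at most $Ct$, and $\sup_{[0,T]}|V|$ is tight, uniformly in $\eps$. So is
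\[
A_T=\big[V\cdot\tilde n(X)\big]_{0^-}^T-\int_0^T\tilde n(X)\cdot dL-\int_0^TV\cdot D\tilde n(X)V\,ds .
\]
Each impact adds at least $\eps$ to $A$, so the impacts do not accumulate.

By Skorokhod's representation we may assume, along a subsequence, that $L^k\to L$ in the $J_1$ topology, $dA^k\to dA$ vaguely and $X^k\to X$ locally uniformly, with $V^k$ locally bounded. By Lemma \ref{lem:det}, $dA$ has no atom at $0$ (if $(x,v)\notin\Gamma_0$, there is no early impact). Define $V$ by the second line of \eqref{SDE}. Then $V^k_t\to V_t$ at the continuity points of $(L,A)$, and the first two lines of \eqref{SDE} hold. The independence of the future increments of $L$ from the past of $(L,A)$ passes to the limit.

It remains to check the impact law. The set $\{t:X_t\in\partial\Omega,\ u_{t^-}<0\}$ is predictable. It is countable, since $u_t\geq0$ at contact times. By the compensation formula it contains no jump of $L$. Fix $t$ with $X_t\in\partial\Omega$, put $w=u_{t^-}+n(X_t)\cdot\triangle L_t$, and take continuity points $s<t<s'$ close to $t$. Since $n(X^k)$ is uniformly Lipschitz, an integration by parts bounds the oscillation of $\Xi^k$ on a subinterval of $[s,s']$ by that of $L^k$ plus $C(s'-s)$, up to a constant factor.

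If $\triangle L_t=0$, we apply Point 2 of Lemma \ref{lem:det} on $[s,s']$. If $\triangle L_t\neq0$, then $u_{t^-}=0$; we apply Point 1 before the corresponding jump of $L^k$ and Point 2 after it. Letting $k\to\infty$ and then $s,s'\to t$, we get $u_t=w$ if $w>0$, and $u_t\in\{w,c|w|\}$ if $w\leq0$. Since $u_t\geq0$, this is the third line of \eqref{SDE}.
\end{proof}

\section{Uniqueness in law}

\subsection{The result and the tangent model}

\begin{thm}\label{thm:un}
Let $c\in[0,1]$. Assume either setting (I) with $\alpha\in[1,2)$, or setting (II) with $\alpha\in(0,2)$. For every initial state, all solutions of \eqref{SDE} have the same law. The process $(X,V)$ is strong Markov, the set $\{t:X_t\in\partial\Omega\}$ is Lebesgue-null, and
\[
V_t=v+L_t-(1+c)\sum_{0<s\leq t}\big(V_{s^-}\cdot n(X_s)\big)\,n(X_s)\,\ind_{\{X_s\in\partial\Omega\}}.
\]
Moreover, the position of the $\eps$-process converges in law to $X$ as $\eps\to0$.
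\end{thm}

These assumptions are in force throughout the section. We now include time in the state, writing $z=(t,x,v)$ and $Z_s=(t+s,X_s,V_s)$. We use the kinetic quasi-distance
\[
D(z,z_0)=|t-t_0|^{\frac1\alpha}+|x-x_0-(t-t_0)v_0|^{\frac1{1+\alpha}}+|v-v_0|,
\]
and $B(z_0,\ell)$ is the set of states with $D(\cdot,z_0)\leq\ell$. The free motion is invariant, up to the time scale $\ell^\alpha$, under the maps
\begin{equation}\label{zoom}
T_{z_0,\ell}(t,x,v)=\big(t_0+\ell^\alpha t,\ x_0+\ell^\alpha tv_0+\ell^{1+\alpha}x,\ v_0+\ell v\big).
\end{equation}

Fix a grazing state $(x_*,v_*)$. Put $n_*=n(x_*)$, and let $b_*=b(x_*,v_*)$ if $\alpha=1$ and $b_*=0$ otherwise. Suppose that $z_k\in\Gamma_0$, $(x_k,v_k)\to(x_*,v_*)$ and $\ell_k\to0$. Taylor's formula gives, locally uniformly,
\begin{equation}\label{tangent}
\ell_k^{-1-\alpha}\,y\circ T_{z_k,\ell_k}\to x\cdot n_*+\tfrac12b_*t^2,\qquad
\ell_k^{-1}\,u\circ T_{z_k,\ell_k}\to v\cdot n_*+b_*t .
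\end{equation}
Indeed, the curvature terms carry a factor $\ell_k^{\alpha-1}$ in setting (I) and are absent in setting (II).

The \emph{tangent model} is the motion in $\{y\geq0\}$, where $y$ and $u$ now denote the limits in \eqref{tangent}. Its sets $\Gamma_\pm,\Gamma_0$, maps $\Rr_\eps$ and $\eps$-processes ($\eps>0$) are defined as before. The pair $(y,u)$ is autonomous and is driven by $N^*_t=n_*\cdot L_t+b_*t$. This is a strictly stable process with jumps of both signs. Its positivity parameter $\rho_*$ equals $\frac12+\frac1\pi\arctan b_*$ in setting (I) and $\rho$ in setting (II). Let $\Ll$ be its generator, $\Pi$ its L\'evy measure, and $\Bb=u\partial_y+\Ll_u$. Set
\[
\gamma=\frac{\alpha(1-\rho_*)}{1+\alpha}\in\Big(0,\frac12\Big),\qquad\beta=\frac\gamma{1-\gamma}<1\wedge\alpha,\qquad c_{\rm crit}=e^{-\pi\cot(\pi\gamma)},
\]
\[
\Delta(\nu)=\sin\big(\pi(1-\gamma)(1+\nu)\big)-c^\nu\sin\big(\pi\gamma(1+\nu)\big).
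\]
The function $\log[\sin(\pi\gamma(1+\nu))/\sin(\pi(1-\gamma)(1+\nu))]$ is strictly convex on $[0,\beta)$, because $s/\sin s$ increases on $(0,\pi)$. It vanishes at $0$ with slope $\pi\cot(\pi\gamma)$ and blows up at $\beta$. Hence there is $\lambda\in[0,\beta]$ such that
\[
\Delta>0\ \text{ on }(0,\lambda),\qquad\Delta<0\ \text{ on }(\lambda,1).
\]
We have $\lambda>0$ if and only if $c<c_{\rm crit}$, and $\lambda=\beta$ if and only if $c=0$. On the half-line, $\lambda$ is the exponent $\alpha\eta(c)$ of \cite{JP}.

\subsection{Homogeneous functions}

We call $K$ homogeneous of degree $\nu$ if $K(\ell^{1+\alpha}y,\ell u)=\ell^\nu K(y,u)$. The functions below are a Fourier version of the potentials computed in \cite{PS}.

\begin{lem}\label{lem:hom}
For $0<\nu<1\wedge\alpha$, there exist continuous functions $H_\nu,J_\nu$ on $[0,\infty)\times\RR$, homogeneous of degree $\nu$ and smooth for $y>0$, such that:
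\begin{enumerate}
\item $\Bb H_\nu=0$ and $\Bb J_\nu\geq r^{\nu-\alpha}$ for $y>0$;
\item $H_\nu(0,1)=\sin(\pi\gamma(1+\nu))$ and $H_\nu(0,-1)=\sin(\pi(1-\gamma)(1+\nu))$;
\item both functions satisfy $|\partial_uK|\leq Cr^{\nu-1}$ and $|K(y,u)-K(0,u)|\leq Cy^{\frac\nu{1+\alpha}}$;
\item if $\nu\leq\beta$, then $H_\nu>0$ for $y>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s>0$ we have $\Ll e^{isu}=-ks^\alpha e^{isu}$, where $\arg k=-\psi$ and $\psi=\pi\alpha(\rho_*-\frac12)\in(-\frac\pi2,\frac\pi2)$. Choose $\omega=e^{i\vartheta}$ with $0<\vartheta<\frac\pi2-\psi$, so that $\Re(k/\omega)>0$ and $\Re(i\omega)<0$. Let
\[
P(w)=\int_0^\infty\exp\Big(iws-\frac k\omega\,\frac{s^{1+\alpha}}{1+\alpha}\Big)ds,\qquad w\in\RR .
\]
All derivatives of $P$ are bounded. Integrating by parts gives $|P|+|P'|\leq C/(1+|w|)$ and $\Ll P=-\omega(1+iwP)$. Define
\[
G(y,u)=\int_0^\infty\Big(e^{i\omega\mu^{1+\alpha}y}P(\mu u)-P(0)\Big)\frac{d\mu}{\mu^{1+\nu}} .
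\]
This function is homogeneous of degree $\nu$, continuous in $(\nu,y,u)$ and smooth for $y>0$. It satisfies the bounds of Point 3, because
\[
\int_0^\infty\frac{e^{-\theta\mu^{1+\alpha}y}}{1+\mu|u|}\,\frac{d\mu}{\mu^\nu}\leq Cr^{\nu-1},\qquad\int_0^\infty(1\wedge\mu^{1+\alpha}y)\frac{d\mu}{\mu^{1+\nu}}=Cy^{\frac\nu{1+\alpha}} .
\]
The operator $\Bb$ maps $e^{i\omega\mu^{1+\alpha}y}P(\mu u)$ to $-\omega\mu^\alpha e^{i\omega\mu^{1+\alpha}y}$. Also $\int_0^\infty(e^{\pm i\mu s}-1)\mu^{-1-\nu}d\mu=\Gamma(-\nu)e^{\mp i\pi\nu/2}s^\nu$. With $a=\frac{\alpha-\nu}{1+\alpha}$, Fubini's theorem therefore yields constants $C_1,C_2>0$ such that
\[
\Bb G=-C_1e^{i(\vartheta(1-a)+\pi a/2)}y^{-a},\qquad G(0,\pm1)=-C_2e^{i((\psi+\vartheta)(1-a)\mp\pi\nu/2)} .
\]
The function $\tilde G=-C_2^{-1}e^{-i(\vartheta(1-a)+\pi a/2)}G$ then satisfies
\[
\Bb\tilde G=\frac{C_1}{C_2}y^{-a},\qquad\tilde G(0,1)=e^{-i\pi\gamma(1+\nu)},\qquad\tilde G(0,-1)=-e^{i\pi(1-\gamma)(1+\nu)} .
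\]
We take $H_\nu=-\Im\tilde G$ and $J_\nu=(C_2/C_1)\Re\tilde G$. As $y^{-a}\geq r^{\nu-\alpha}$, Points 1 to 3 follow.

As $\nu\to0$ we have $G=-P(0)/\nu+O(1)$ on the compact set $\{r=1\}$, so $H_\nu\to\sin(\pi\gamma)>0$ uniformly there. For $\nu<\beta$, both values in Point 2 are positive. If Point 4 failed, there would thus be a first $\nu\leq\beta$ for which $H_\nu\geq0$ vanishes at a point with $y>0$. At this minimum, $0=\Bb H_\nu=\int H_\nu(y,u+j)\,\Pi(dj)$. This is impossible, since $H_\nu(y,u+j)>0$ for large $j$.
\end{proof}

\subsection{Time spent near the grazing set}

Let $\Oo$ be a small neighbourhood of $(x_*,v_*)$, and $\sigma$ the exit time of $(X,V)$ from $\Oo$. The next two lemmas hold uniformly over all $\eps$-processes started in $\Oo$, \emph{including $\eps=0$}. With the same proofs, they hold for the $\eps$-processes of the tangent model, with $\sigma=\infty$ and no upper bound on $\ell$.

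\begin{lem}\label{lem:disp}
Assume that $\max(\eps,r(Z_0))\leq\ell\leq1$. Let $z_0\in\Gamma_0$ be obtained from $Z_0$ by projecting the position on the wall and removing the normal velocity. Then, for $0<e<\alpha$,
\[
\EE\Big[\sup_{s\leq\ell^\alpha\wedge\sigma}\big(A_s+r(Z_s)+D(Z_s,z_0)\big)^e\Big]\leq C_e\,\ell^e .
\]
\end{lem}

\begin{proof}
The drift in \eqref{normal} contributes $O(\ell^\alpha)$. This is $O(\ell)$ if $\alpha\geq1$, and there is no drift if $\alpha<1$. By Lemma \ref{lem:det}, $|u|$, $A$ and $|V-v_0|$ are bounded by $C(\ell+\sup_{s\leq\ell^\alpha}(|L_s|+|N_s|))$. Integrating in time bounds the positions, and we conclude by scaling.
\end{proof}

\begin{lem}\label{lem:occ}
Let $\lambda<\nu<1\wedge\alpha$. If $\Oo$ is small enough, then for all small $\ell$ and all bounded stopping times $S\leq\sigma$,
\[
\EE\int_0^S\ind_{\{r(Z_s)\leq\ell\}}\,ds\leq C\ell^{\alpha-\nu}\,\EE\big[r(Z_S)^\nu\big].
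\]
\end{lem}

\begin{proof}
Since $\Delta(\nu)<0$, a positive multiple $K$ of $H_\nu+\theta J_\nu$ satisfies
\[
K(0,1)=1,\qquad K(0,-1)<c^\nu,\qquad\Bb K\geq\theta r^{\nu-\alpha}.
\]
Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,1]$ and $\Psi'=1$ on $[2,\infty)$. For a small $y_0>0$, put $\Phi(y,u)=\Psi(K(y+y_0,u))$. This function is smooth up to $y=0$ and vanishes near the origin. Moreover $0\leq\Phi\leq Cr^\nu$ and $|\partial_u\Phi|\leq C(1+r)^{\nu-1}$. We claim that
\begin{equation}\label{Phi}
\Phi(0,-u)\leq\Phi(0,u')\quad(u>0,\ u'\geq cu),\qquad\qquad\Bb\Phi\geq\theta(1+r)^{\nu-\alpha}.
\end{equation}

If $\Phi(0,-u)>0$, then $u$ is bounded from below, and so is $K(0,u')-K(0,-u)\geq(c^\nu-K(0,-1))u^\nu$. The first inequality follows from Point 3 of Lemma \ref{lem:hom} when $y_0$ is small. For the second, write $K=K(y+y_0,u)$ and $K_j=K(y+y_0,u+j)$. Then
\[
\Bb\Phi=\Psi'(K)\,\Bb K+\int\big[\Psi(K_j)-\Psi(K)-\Psi'(K)(K_j-K)\big]\Pi(dj),
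\]
where the first term and the integrand are non-negative. If $\Psi'(K)\geq\frac12$, the first term suffices. Otherwise $K<2$, and the integrand is at least $\frac12K_j-C(1+r)^\nu$ when $K_j\geq2$. It thus exceeds $(1+r)^\nu$ for $j/(1+r)\in[C',2C']$ with $C'$ large. This set of jumps has $\Pi$-measure at least $\theta(1+r)^{-\alpha}$, which proves \eqref{Phi}.

Now apply It\^o's formula to $\ell^\nu\Phi(y/\ell^{1+\alpha},u/\ell)$ along \eqref{normal}. The jumps of $A$ give non-negative terms, by \eqref{Phi}. At all but countably many contact times we have $u_{s^-}=u_s$, hence $u_s=0$. So the continuous part of $A$ is carried by $\{r=0\}$ and does not contribute. The remaining drift is at least
\[
\Big(\theta-C\,|b(X_s,V_s)-b_*|\,(\ell+r)^{\alpha-1}\Big)(\ell+r)^{\nu-\alpha}.
\]
The bracket exceeds $\theta/2$ if $\Oo$ and $\ell$ are small. In setting (I), this holds because $r$ is small if $\alpha>1$, and because $b$ is continuous if $\alpha=1$. In setting (II), $b=b_*=0$. It remains to take expectations, $\sup_{s\leq S}r^\nu$ being integrable by Lemma \ref{lem:det}.
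\end{proof}

\begin{rem}
Collapse does occur when $c<c_{\rm crit}$. Indeed, for $0<\nu<\lambda$, the function $K=H_\nu-\theta J_\nu$ is comparable to $r^\nu$ and decreases at impacts. As above, $K+\theta'\int r^{\nu-\alpha}ds$ is a supermartingale until $\sigma\wedge\zeta$, where $\zeta$ is the time at which $\Gamma_0$ is reached. Thus $\EE[\sigma\wedge\zeta]\leq Cr(Z_0)^\nu$. By Lemma \ref{lem:disp}, $\PP(\zeta<\sigma)\to1$ as the initial state tends to $(x_*,v_*)$. For $\alpha=1$, the value $c_{\rm crit}$ depends on the curvature and the speed, and tends to $1$ as $b_*\to-\infty$. Hence, if $d\geq2$, a fast Cauchy particle can collapse on a strictly convex part of the wall for every $c<1$.
\end{rem}

\subsection{A Liouville theorem}

Let $\tau$ be the hitting time of $\Gamma$ by the free motion. A function $f$ is \emph{harmonic with source $\varphi$} if
\[
f(z)=\EE_z\Big[f(Z_S)+\int_0^S\varphi(Z_s)\,ds\Big]
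\]
for every $z\notin\Gamma$ and every bounded stopping time $S\leq\tau$. It is \emph{harmonic} if $\varphi=0$. This definition, and the next lemma, apply to $\Omega$, to its rescalings by \eqref{zoom} and to the tangent model.

The pair $(\int_0^sL,L_s)$ has an integrable Fourier transform. It therefore has a density which is bounded locally uniformly in $s>0$, and jointly continuous. One consequence is that \emph{the free motion of the tangent model does not hit $\Gamma_0$ at positive times}. Indeed, after such a hit, the free pair $(y,u)$ would stay with probability $\frac12$, during a time $\ell^\alpha$, in a box of area $C\ell^{2+\alpha}$. A hit during $[s_0,s_1]\subset(0,\infty)$ thus has probability $O(\ell^2)$ for every $\ell$. Another consequence is the following.

\begin{lem}\label{lem:equi}
Fix $e<\alpha$ and $\ell>0$. Let $f$ be harmonic with a source bounded by $1$, and assume that $|f|\leq(1+D(\cdot,z_1))^e$ and $B(z_1,\ell)\cap\Gamma=\emptyset$. Then $f$ has a modulus of continuity at $z_1$ which depends only on $e$, $\ell$ and the law of $L$.
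\end{lem}

\begin{proof}
By \eqref{zoom} we may take $z_1=0$. The free motion cannot leave the state space without meeting $\Gamma$. Started close to $0$, it stays in $B=B(0,\ell)$ until the time coordinate reaches $s$, with probability tending to $1$ as $s\to0$. The supremum of $(1+D)^e$ along the path is uniformly integrable. So, up to an error which vanishes with $s$, $f(z)$ is the expectation of the bounded function $f\ind_B$ at time $s$. By Scheff\'e's lemma, the law of the state at time $s$ is continuous in $z$ for the total variation norm.
\end{proof}

\begin{prop}\label{prop:liou}
There exists $\kappa\in(\lambda,1\wedge\alpha)$ with the following property. Let $\eps\in[0,1]$, and let $W$ be harmonic for the tangent model and continuous off $\Gamma_0$, with
\[
W=W\circ\Rr_\eps\ \text{ on }\Gamma_-,\qquad|W|\leq C(1+D(\cdot,0))^\kappa .
\]
If $\eps=0$, assume also that $|W(z)-W(z_0)|\leq CD(z,z_0)^\kappa$ for all $z$ and all $z_0\in\Gamma_0$. Then $W$ is constant off $\Gamma_0$.
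\end{prop}

\begin{proof}
\emph{Step 1: mean value property.} Write $Z^{\eps}$ for the $\eps$-process of the tangent model. If $\eps>0$, concatenating the flights gives $W(z)=\EE_z[W(Z^\eps_s)]$ for $z\notin\Gamma$, the integrability coming from Lemma \ref{lem:disp}.

If $\eps=0$, we use $Z^{\eps'}$ with $\eps'>0$. Only the impacts with outgoing velocity $\eps'$ change $W$, each by at most $C\eps'^\kappa$. With probability at least $\frac12$, such an impact is followed by a free flight of duration $\theta\eps'^\alpha$ inside $\{r\leq C\eps'\}$. By Lemma \ref{lem:occ} with $\nu\in(\lambda,\kappa)$, their mean number before time $s$ is $O(\eps'^{-\nu})$. Hence $W(z)=\lim_{\eps'\to0}\EE_z[W(Z^{\eps'}_s)]$. The estimates of the next step are uniform in $\eps'$.

\smallskip\noindent
\emph{Step 2: $W$ depends only on $(y,u)$.} Let $s=R^\alpha$ with $R$ large. By Lemma \ref{lem:disp}, the $L^p$ norm of $W(Z_s)$ is $O(R^\kappa)$ for some $p>1$.

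If $d\geq2$, write $L$ as a Brownian motion subordinated by an $\alpha/2$-stable subordinator $\Sigma$. Condition on $\Sigma$ and on the normal component of the Brownian motion. This determines $(y_s,u_s)$, while the tangential position and velocity at time $s$ are Gaussian. After division by $R^{1+\alpha}$ and $R$, the covariance matrix of each tangential coordinate is distributed as $2\int_0^1(1-t,1)^{\otimes2}d\Sigma_t$. Its least eigenvalue is at least $\theta\min(\Sigma_{1/3},\Sigma_1-\Sigma_{2/3})$, which has negative moments of all orders. A bounded change of the initial tangential variables shifts the rescaled mean by $O(1/R)$. Differentiating the Gaussian density and using H\"older's inequality, we see that it changes $W$ by $O(R^{\kappa-1})$. Letting $R\to\infty$ gives $W=W(t,y,u)$.

Next, average the mean value property over $s\in[R^\alpha,2R^\alpha]$. As the process $(y_s,u_s)$ is time-homogeneous, a bounded change of $t$ changes $W$ by $O(R^{\kappa-\alpha})$. Thus $W=W(y,u)$, and we normalize it by $W(0,\eps)=0$.

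\smallskip\noindent
\emph{Step 3: a comparison function.} From now on $Z=(y,u)$ moves with the impacts $\Rr_\eps$ up to a lifetime $\zeta$.

If $\lambda=0$, we take $\zeta=\infty$ and $h=1$. When $\eps=0$, this is legitimate because the impacts a.s.\ do not accumulate for $c\geq c_{\rm crit}$, see \cite[Theorem 2.1.1]{JP}.

If $\lambda>0$, let $\zeta$ be the first impact with $c|u_-|\leq\eps$, or the accumulation time of the impacts if it comes first. At an accumulation time $Z$ tends to the origin, because each incoming speed is bounded by the oscillation of $N^*$ during the preceding flight. In all cases $W(Z_{\zeta^-})=0$. Since $\Delta(\lambda)=0$, the function $H_\lambda$ is unchanged by the impacts before $\zeta$. Also $0\leq H_\lambda(Z_{\zeta^-})\leq\eps^\lambda$, with value $0$ if $c=0$. We put
\[
h(z)=H_\lambda(z)-\EE_z[H_\lambda(Z_{\zeta^-});\,\zeta<\infty].
\]

Let $R$ be large and let $S$ be the exit time from $\{r<2R\}$. In both cases, $F=W$ and $F=h$ satisfy
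\begin{equation}\label{mv}
F(z)=\EE_z[F(Z_S);\,S<\zeta].
\end{equation}
By Lemma \ref{lem:hom}, $h\geq0$ for large $r$: when $\lambda>0$, either $c>0$ and $H_\lambda>0$ on $\{r=1\}$, or $c=0$ and $h=H_\beta$. So $h\geq0$ everywhere by \eqref{mv}.

Put $m(z)=\EE_z[S\wedge\zeta]$ and, for $\Lambda\geq4$, $E_R=\{y\leq(2R)^{1+\alpha},\ |u-\Lambda R|\leq R\}$. For $r(z)<R$ and $0\leq e<\alpha$, we have
\begin{align}
\EE_z\big[(r(Z_S)/R)^e;\,S<\zeta\big]&\leq C_eR^{-\alpha}m(z),\label{up}\\
\PP_z(Z_S\in E_R,\ S<\zeta)&\geq\theta_\Lambda R^{-\alpha}m(z).\label{low}
\end{align}
Inequality \eqref{low} is the compensation formula for a jump into $E_R$. For \eqref{up}, apply Dynkin's formula to $\chi(r/R)(r/R)^e$, where $\chi$ is smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. This function does not increase at impacts, since $c\leq1$ and $\eps\leq R$. Its image by $\Bb$ is $O(R^{-\alpha})$ on $\{r<2R\}$.

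For $\Lambda$ large, $h\geq\theta(\Lambda R)^\lambda$ on $E_R$. Therefore, on $\{r<R\}$,
\begin{equation}\label{hm}
\theta R^{\lambda-\alpha}m\leq h\leq CR^{\lambda-\alpha}m,\qquad|W|\leq CR^{\kappa-\alpha}m .
\end{equation}
In particular $W=0$ where $h=0$. With $g=\kappa-\lambda$, the oscillation $O(R)$ of $Q=W/h$ on $\{r<R,\ h>0\}$ is at most $CR^g$.

\smallskip\noindent
\emph{Step 4: $Q$ is constant if $g$ is small.} Suppose not. Since $O(R)R^{-2g}\to0$, we can choose a large $R$ with $O(R)>0$ and $O(R')\leq(1+g)(R'/R)^{2g}O(R)$ for all $R'\geq R$. Replace $W$ by a linear combination of $W$ and $h$, so that $Q$ has infimum $0$ and supremum $1$ on $\{r<R\}$. Then, for $r\geq R$,
\[
-\eta\leq Q\leq1+\eta,\qquad\eta=(1+g)(r/R)^{2g}-1 .
\]
Replacing $W$ by $h-W$ if necessary, we may assume that $Q(0,\Lambda R)\geq\frac12$.

Fix $e>0$ with $\lambda+e<\alpha$, and assume that $2g\leq e$ and $\Lambda^{2g}\leq2$. The function $(\Lambda R)^{-\lambda}W((\Lambda R)^{1+\alpha}y,\Lambda Ru)$ is harmonic, is bounded by $C(1+r)^{\lambda+e}$, and is at least $\theta$ at $(0,1)\in\Gamma_+$. These constants do not depend on $\Lambda$, $g$, $R$ or $W$. By Lemma \ref{lem:equi}, we can fix $\Lambda$ so large that $W\geq\theta R^\lambda$ on $E_R$.

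On the other hand, $\eta\leq o(1)(r/R)^e$ as $g\to0$, uniformly in $r\geq R$. Hence \eqref{mv}, \eqref{up} and \eqref{low} give, on $\{r<R\}$,
\[
W\geq(\theta-o(1))\,R^{\lambda-\alpha}m .
\]
If $g$ is small, depending only on the tangent model and on $c$, then \eqref{hm} yields $Q\geq\theta'>0$ on $\{r<R\}$. This contradicts $\inf Q=0$.

We have shown that the original function $W$ equals $ah$ for a constant $a$. If $\lambda=0$, it is constant. If $\lambda>0$ and $\eps>0$, then $a=0$ because $W(0,\eps)=0<h(0,\eps)$. If $\lambda>0$ and $\eps=0$, then $a=0$ because $W(0,u)=O(u^\kappa)$ as $u\downarrow0$, while $h(0,u)=H_\lambda(0,1)u^\lambda$.
\end{proof}

\subsection{A uniform estimate at the grazing set}

Fix a Borel function $\varphi$ with $|\varphi|\leq1$, vanishing for $t\notin[0,T]$. For the $\eps$-process in $\Omega$, with $\eps>0$, put
\[
f^\eps(z)=\EE_z\int_0^\infty\varphi(Z_s)\,ds .
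\]
Then $|f^\eps|\leq T$, $f^\eps$ is harmonic with source $\varphi$, and $f^\eps=f^\eps\circ\Rr_\eps$ on $\Gamma$.

\begin{prop}\label{prop:reg}
Let $(x_*,v_*)$ be a grazing state, and let $\kappa$ be given by Proposition \ref{prop:liou}. There is a constant $C$ such that
\[
\osc_{B(z_0,\ell)}f^\eps\leq C\ell^\kappa
\]
for all $\eps\in(0,1]$, all $\ell\geq\eps$ and all $z_0\in\Gamma_0$ with $(x_0,v_0)$ close enough to $(x_*,v_*)$.
\end{prop}

\begin{proof}
Put $d_k(z_0)=(k^{-1}-|x_0-x_*|-|v_0-v_*|)^+$ and
\[
\Theta(k,\eps)=\sup_{z_0\in\Gamma_0,\ \ell\geq\eps}\ \big(d_k(z_0)/\ell\big)^\kappa\osc_{B(z_0,\ell)}f^\eps<\infty .
\]
If the statement fails, there exist $\eps_k$ with $\Theta(k,\eps_k)\geq k$. Choose $z_k$ and $\ell_k\geq\eps_k$ achieving half of the supremum, and let $o_k$ be the corresponding oscillation. Since $o_k\leq2T$, we have $\ell_k/d_k(z_k)\to0$. Also $o_k\geq\ell_k^\kappa$ for $k\geq2$. We may assume that $\eps_k/\ell_k\to\eps\in[0,1]$. The functions
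\[
W_k=o_k^{-1}\big(f^{\eps_k}\circ T_{z_k,\ell_k}-f^{\eps_k}(z_k)\big)
\]
are harmonic in the rescaled domains, with sources bounded by $\ell_k^{\alpha-\kappa}\to0$. They satisfy
\begin{equation}\label{norm}
\osc_{B(0,1)}W_k=1,\qquad|W_k|\leq2(1+D(\cdot,0))^\kappa .
\end{equation}
For rescaled grazing points $z_0$ in a bounded set, the weight $d_k$ is $(1+o(1))d_k(z_k)$. So for large $k$,
\begin{equation}\label{small}
\osc_{B(z_0,\ell)}W_k\leq3\ell^\kappa,\qquad\ell\geq\eps_k/\ell_k .
\end{equation}

Say that $W_k\to W$ \emph{continuously} at $z$ if $W_k(z'_k)\to W(z)$ whenever $z'_k\to z$ within the rescaled state spaces. By \eqref{tangent} and Lemma \ref{lem:equi}, a subsequence converges continuously at all points of the tangent model outside $\Gamma$. If $\eps=0$, the same holds on $\Gamma_0$ by \eqref{small}, and the limit satisfies the H\"older condition of Proposition \ref{prop:liou}.

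If $z'_k\to z\in\Gamma_-$, the free motion from $z'_k$ hits the wall after a vanishing time, and its reflected state tends to $\Rr_\eps z$ in probability. Convergence at $\Rr_\eps z$ is already known. Hence $W_k$ converges continuously at $z$, and $W(z)=W(\Rr_\eps z)$.

The free motion of the tangent model hits the wall transversally, at a continuity time of $L$. So hitting times and hitting states converge a.s., and by \eqref{norm} the identity $W(z)=\EE_z[W(Z_{s\wedge\tau})]$ holds in the limit. By the Markov property and optional stopping, $W$ is harmonic. Proposition \ref{prop:liou} now shows that $W$ equals a constant $a$ off $\Gamma_0$.

Finally, let $z'_k\in B(0,1)$, and let $Z^k$ be the rescaled $\eps_k$-process started from $z'_k$, stopped on leaving the neighbourhood $\Oo$ of Lemma \ref{lem:occ}. We have
\[
W_k(z'_k)=\EE\int_0^1W_k(Z^k_s)\,ds+o(1).
\]
By Lemma \ref{lem:disp} and \eqref{norm}, the states $Z^k_s$ are tight, the integrand is uniformly integrable, and stopping before time $1$ has vanishing probability. By Lemma \ref{lem:occ}, the mean time spent in $\{r\leq\eta\}$ before stopping is $O(\eta^{\alpha-\nu})$, uniformly in $k$. On compact subsets of $\{r\geq\eta\}$, $W_k\to a$ uniformly. Thus $W_k(z'_k)\to a$ for every such sequence, which contradicts \eqref{norm}.
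\end{proof}

\subsection{Proof of Theorem \ref{thm:un}}

By Lemma \ref{lem:equi} and Proposition \ref{prop:reg}, arguing as above, $f^\eps$ converges continuously at every point along some sequence $\eps\to0$. The limit $f$ is bounded, continuous and harmonic with source $\varphi$. It vanishes for $t\geq T$ and satisfies $f=f\circ\Rr_0$ on $\Gamma_-$. Near each grazing state, with the corresponding exponent $\kappa>\lambda$,
\begin{equation}\label{hold}
|f(z)-f(z_0)|\leq CD(z,z_0)^\kappa,\qquad z_0\in\Gamma_0 .
\end{equation}

Let $Z$ be \emph{any} solution of \eqref{SDE}, and put $M_s=f(Z_s)+\int_0^s\varphi(Z_{s'})\,ds'$. While $Z$ stays away from $\Gamma_0$, it consists of finitely many free flights, since each impact then increases $A$ by an amount bounded from below. During such a period $M$ is a martingale.

Suppose now that $Z$ starts in a neighbourhood $\Oo$ of a grazing state, so small that \eqref{hold} applies and that Lemma \ref{lem:occ} holds with some $\nu\in(\lambda,\kappa)$. Fix $t>0$ and a small $\ell$. Define $T_0=0$ and
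\[
S_j=\inf\{s\geq T_{j-1}:\ r(Z_s)\leq\ell\}\wedge\sigma\wedge t,\qquad T_j=(S_j+\ell^\alpha)\wedge\sigma\wedge t .
\]
Let $\mathcal N$ be the number of $j$ with $S_j<\sigma\wedge t$. By Lemma \ref{lem:disp}, given the past at $S_j$, we have $r\leq C\ell$ on $[S_j,T_j]$ with probability at least $\frac12$. All these intervals but the last have length $\ell^\alpha$. Lemma \ref{lem:occ} therefore gives
\[
\EE[\mathcal N]\leq C\ell^{-\nu}.
\]
On $[T_{j-1},S_j]$, $M$ is a martingale. By \eqref{hold} and Lemma \ref{lem:disp}, the conditional expectation of $|M_{T_j}-M_{S_j}|$ is at most $C\ell^\kappa$. Hence
\[
\big|\EE[M_{\sigma\wedge t}]-M_0\big|\leq C\ell^{\kappa-\nu}\xrightarrow[\ell\to0]{}0 .
\]
The continuous part $A^{\rm cont}$ of $A$ is carried by $\{r=0\}$, hence by the intervals $[S_j,T_j]$. As $\kappa<1$, the same lemmas give
\[
\EE\big[(A^{\rm cont}_{\sigma\wedge t})^\kappa\big]\leq\EE\sum_j(A_{T_j}-A_{S_j})^\kappa\leq C\ell^{\kappa-\nu},
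\]
so $A^{\rm cont}_{\sigma\wedge t}=0$. Lemma \ref{lem:occ} also shows that no time is spent in $\{r=0\}$ before $\sigma\wedge t$. Consequently no time is spent on the wall.

Given its past at a finite stopping time, a solution is again a solution. We may thus iterate these local statements along the successive exit times from a locally finite cover of the state space. At each step we choose a set of the cover which contains a ball of locally uniform radius around the current state. The exit times tend to infinity, because the paths are c\`adl\`ag.

It follows that $A^{\rm cont}=0$ and that the set of contact times is Lebesgue-null. This set is predictable, so it contains no jump of $L$, which gives the formula for $V$. It also follows that $\EE[M_T]=M_0$, that is,
\[
\EE\int_0^T\varphi(s,X_s,V_s)\,ds=f(0,x,v).
\]
The right-hand side does not depend on the solution. Since $\varphi$ is arbitrary and the paths are right-continuous, all solutions with the same initial state have the same one-dimensional marginals. The usual conditioning argument \cite[Chapter 4, Theorem 4.2]{EK} then gives uniqueness in law and the strong Markov property. The convergence of the $\eps$-processes follows from Theorem \ref{thm:ex}. \qed

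\section{Failure of uniqueness when $\alpha<1$}

\subsection{A wall with two trajectories}

The deterministic counterexamples of \cite{Bre}, \cite{Tay} and \cite[Section 4]{Ber08} are built on two interlaced trajectories. We use this idea with a wall which is flat near each impact. The flatness prevents the impacts from amplifying the noise.

\begin{thm}\label{thm:non}
Let $\alpha<1$, $c\in(0,1]$ and $d\geq2$, with $L$ isotropic. There exist a bounded $C^2$ domain and an initial state from which \eqref{SDE} has two solutions with different laws.
\end{thm}

\begin{proof}
Only the coordinates $x_1,x_2$ play a role. Choose $m$ and $q$ with $2<m<1+q<1+1/\alpha$, and put $p_j=(2^{-j},2^{-jm})$ for large $j$. For $i\in\{0,1\}$, let $P_i$ be the convex piecewise affine function whose graph has the vertices $p_j$, $j\equiv i$ (mod $2$). We have $P_i(x_1)\geq x_1^m$, and
\begin{equation}\label{gap}
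|P_0(2^{-j})-P_1(2^{-j})|\geq\theta2^{-jm}.
\end{equation}

Let $a_j^-<a_j^+$ be the angles of the two edges meeting at $p_j$. There is a unique $a_j\in(a_j^-,a_j^+)$ with
\[
\tan(a_j^+-a_j)=c\tan(a_j-a_j^-).
\]
As $c>0$, both differences are of order $2^{-j(m-1)}$. Let $F_j$ be the affine function whose graph passes through $p_j$ with angle $a_j$. An impact on this line sends the incoming edge to the outgoing one, and multiplies the speed by $1+O(2^{-2j(m-1)})$. The product of these factors converges. Hence each graph $P_i$ is a noiseless trajectory leaving the origin with velocity $e_1=(1,0,\dots,0)$.

Let $0\leq\chi\leq1$ be smooth, equal to $1$ near $1$, with very small support. Put
\[
\phi(x_1)=\sum_j\chi(2^jx_1)F_j(x_1).
\]
Then $\phi^{(k)}(x_1)=O(|x_1|^{m-k})$ for $k\leq2$, so $\phi$ is $C^2$. Call $j$-th facet the part of its graph where $\chi(2^jx_1)=1$. By convexity and \eqref{gap}, we have $P_i-\phi\geq\theta x_1^m$ outside the facets with $j\equiv i$. Let $\Omega$ be a bounded $C^2$ domain which coincides with $\{x_2>\phi(x_1)\}$ near the origin.

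Since $\alpha<1$, $L$ is the sum of its jumps, and $\mathcal V_t=\sum_{s\leq t}|\triangle L_s|$ is an $\alpha$-stable subordinator. As $q<1/\alpha$, we have $\mathcal V_t=o(t^q)$ a.s.\ as $t\to0$. For small $t_0$, the event
\[
\mathcal G=\{\mathcal V_t\leq t^q\text{ for all }t\leq t_0\}
\]
thus has probability at least $2/3$. For a large $J\equiv i$, start the $\eps_J$-process at $p_J$ with the noiseless outgoing velocity, where $\eps_J=o(2^{-J(m-1)})$. We claim that on $\mathcal G$ and up to time $t_0$, it meets the wall only on the successive facets $j\equiv i$, once each, and that
\begin{equation}\label{track}
X^1_t\geq t/2,\qquad|X^2_t-P_i(X^1_t)|\leq C(X^1_t)^{1+q}.
\end{equation}
Here $t_0$ is small, and $t_0$ and $C$ do not depend on $J$.

We argue by induction on the impacts. As long as the claim holds, the velocity undergoes the same linear maps as the noiseless one, and these maps have norm at most $1$. So it differs from the noiseless velocity on the current edge by at most $\mathcal V_t\leq t^q$. In particular $X^1_t\geq t/2$.

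Consider the distance, in the $(x_1,x_2)$ plane, to the line carrying the current edge. During a flight it changes at a rate at most $t^q$. At an impact on the $j$-th facet it is multiplied by $\sin(a_j^+-a_j)/\sin(a_j-a_j^-)\leq1$. It is therefore at most $t^{1+q}\leq C(X_t^1)^{1+q}$.

Since $1+q>m$, this distance is negligible compared with the clearance $\theta x_1^m$. Likewise, the velocity error is negligible compared with the angles, which are of order $x_1^{m-1}$. Hence the particle avoids the rest of the wall and meets the next line $F_j$, $j\equiv i$, transversally. It does so at distance $O(x_1^{2+q-m})=o(x_1)$ from $p_j$, that is, on the facet. It leaves with a normal speed of order $2^{-j(m-1)}$, which exceeds $\eps_J$. This proves the claim.

Let $J\to\infty$ with $J\equiv i$. By Theorem \ref{thm:ex}, we obtain a solution of \eqref{SDE} started from $(0,e_1)$. Condition \eqref{track} on $[0,t_0]$ defines a closed set of paths, so this solution satisfies it with probability at least $2/3$. By \eqref{gap} and $1+q>m$, no path issued from the origin satisfies \eqref{track} for both $i=0$ and $i=1$. The two solutions therefore have different laws.
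\end{proof}

\begin{rem}
The wall above is of class $C^{m'}$ for every $m'<m$, and $m$ may be taken arbitrarily close to $1+1/\alpha$. We do not know whether uniqueness in law holds for $\alpha<1$ in all domains smoother than $C^{1+1/\alpha}$.
\end{rem}

\end{document}
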